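# One point of the asymptotic cone detects the rank of a geodesic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Francaviglia and Lafont proved that a geodesic in a Hadamard manifold has higher rank if its ultralimit lies in a flat plane of an asymptotic cone. For a periodic geodesic, a bi-Lipschitz plane suffices. We derive both theorems from one criterion: it is enough that the distance from a single point of the cone to the moving point of the limit geodesic has derivative zero at time zero. The passage from the cone to the manifold is one inequality between slopes of a convex function. The same argument gives their later theorems on flats of any dimension in proper CAT(0) spaces.

## 1. Introduction

Let $M$ be a Hadamard manifold, that is, a complete simply connected Riemannian manifold of nonpositive sectional curvature. Let $\gamma:\mathbb R\to M$ be a unit-speed geodesic. We say that $\gamma$ has *higher rank* if it carries a nonzero parallel Jacobi field orthogonal to $\dot\gamma$.

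Fix a nonprincipal ultrafilter $\omega$ on $\mathbb N$ and numbers $\lambda_n>0$ with $\lim_\omega\lambda_n=\infty$. The *asymptotic cone* $M_\omega$ consists of the sequences $(x_n)$ in $M$ with $\lim_\omega d(x_n,\gamma(0))/\lambda_n<\infty$. The distance is
$$d\big((x_n),(y_n)\big)=\lim\nolimits_\omega \frac{d(x_n,y_n)}{\lambda_n},$$
and sequences at distance zero are identified. As in [FL08], the base point does not depend on $n$, so its choice is immaterial. The ultralimit of $\gamma$ is the geodesic line $\gamma_\omega(s)=(\gamma(\lambda_ns))_n$.

We prove the main theorem of [FL08] and its bi-Lipschitz companion.

**Theorem 1** ([FL08, Theorem 1.1]). *If $\gamma_\omega$ lies in a flat plane of $M_\omega$, then $\gamma$ has higher rank.*

**Theorem 2** ([FL08, Theorem 1.2]). *Suppose that an isometry $g$ of $M$ stabilizes $\gamma$ and acts cocompactly on it. If a bi-Lipschitz embedding $\phi:\mathbb R^2\to M_\omega$ maps the $x$-axis onto $\gamma_\omega$, then $\gamma$ has higher rank.*

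For $z\in M_\omega$, put
$$f_z(s)=d(z,\gamma_\omega(s)).$$
Both theorems follow from one statement.

**Criterion.** *If $f_z'(0)$ exists and equals $0$ for some $z\in M_\omega$, then $\gamma$ has higher rank.*

*Proof of Theorem 1.* In the flat plane, $\gamma_\omega$ is a straight line. Take $z$ at distance $1$ along its perpendicular at $\gamma_\omega(0)$. Then $f_z(s)=\sqrt{1+s^2}$, so the Criterion applies. ∎

A minimum of $f_z$ at $0$ would not be enough. In a cone of the hyperbolic plane there are points with $f_z(s)=1+|s|$.

### Previous proofs

The proof in [FL08] approximates a square of the cone by quadrilaterals in $M$. It adjusts them to have a prescribed vertex, using a theorem of Berg and Nikolaev. It then applies the second variation formula, extracts limits of Jacobi fields on rays, and passes from rays to the whole line.

Kapovich and Leeb [KL, Proposition 3.3] had earlier proved a version of Theorem 2 for proper CAT(0) spaces. Following their work, Francaviglia and Lafont [FL10, Theorems B and C] extended both theorems to $k$-flats in such spaces, with the conclusion that the flat bounds a half-flat. This is the simplest direct proof of both theorems that I know in the literature. It has five stages:

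1. Construct a "flattening sequence" of discs in the cone.
2. Approximate the discs in the original space, and show that their projections cover any prescribed finite subset of the flat.
3. Take a limit to obtain rays from that finite set which pairwise bound flat strips.
4. Assemble the strips into a product over a compact subset of the flat.
5. Take a second limit over an exhaustion of the flat.

The theorems can also be deduced from general theory. Theorem 1 follows from Ballmann's lemma on lines that bound no flat half-plane [Ba, Lemma III.3.1]. It also follows from Tits geometry, through the comparison of asymptotic cones with the Tits cone ([Kl, Lemma 10.6]; see also [KR]). Theorem 2 follows from the contraction theorem of Bestvina and Fujiwara [BF, Theorem 5.4] and the description of contracting geodesics by cut points [Su]. Each of these deductions quotes a result whose proof constructs the flat strip or half-plane.

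### What is new

The contribution is the proof. To my knowledge, the following two reductions are new.

* The Criterion needs only one point of the cone. One convexity inequality, (1) below, shows that the whole of $\gamma$ lies on a horosphere. No quadrilateral, curve or disc is lifted from the cone, and there is no exhaustion or diagonal argument. Neither the Tits metric nor the theory of contracting geodesics is used.
* Theorem 2 reduces to the same Criterion by differentiating the nearest-point projection along a segment in the cone.

The remaining step is classical: a line on a horosphere can be pushed towards the centre through parallel lines. Compare [EO] and [BH, Chapter II.9], and the use of horofunctions in the proof of [BF, Theorem 5.4]. We prove this step in full.

Sections 2–4 contain the complete proofs of Theorems 1 and 2. Section 5, which they do not need, recovers Theorems B and C of [FL10]. Thus the simplification does not depend on smoothness or on $k=1$.

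## 2. Standard facts

Both $M$ and $M_\omega$ are CAT(0) spaces [BH, II.1A.6, II.4.1, II.3.10]. We use three basic properties of such spaces. The third is not needed for Theorem 1.

**(F1) Convexity** [BH, II.2.2]. If $\alpha$ and $\beta$ are constant-speed geodesics, possibly constant, then $u\mapsto d(\alpha(u),\beta(u))$ is convex.

**(F2) Projection** [BH, II.2.4]. Every point has a unique nearest point on a given nonempty complete convex subset, and the nearest-point map is $1$-Lipschitz.

We write $P(x)\in\mathbb R$ for the parameter of the point nearest to $x$ on $\gamma$ if $x\in M$, and on $\gamma_\omega$ if $x\in M_\omega$.

**(F3) Four-point inequality.** For any points $z,p,q,y$,
$$d(z,q)^2+d(p,y)^2\le d(z,p)^2+d(p,q)^2+d(q,y)^2+d(y,z)^2 .$$

To see this, let $m$ be the midpoint of $[p,y]$. Triangle comparison gives
$$2d(x,m)^2\le d(x,p)^2+d(x,y)^2-\tfrac12d(p,y)^2$$
for every $x$. Add the cases $x=z$ and $x=q$, and use $d(z,q)^2\le 2d(z,m)^2+2d(q,m)^2$.

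## 3. Proof of the Criterion

All limits in $n$ are $\omega$-limits, and statements involving $n$ are meant for $\omega$-almost all $n$.

Let $z=(z_n)$ satisfy $f_z'(0)=0$, and put
$$h_n(t)=d(z_n,\gamma(t)).$$
Each $h_n$ is convex and $1$-Lipschitz, and $h_n(\lambda_ns)/\lambda_n\to f_z(s)$. We have $f_z(0)>0$, since otherwise $f_z(s)=|s|$. Hence $\rho_n:=h_n(0)\to\infty$, and $h_n(t)/\rho_n\to1$ for each $t$.

**Step 1: $\gamma$ lies on a horosphere.** Fix $t,v\in\mathbb R$ and $\varepsilon>0$. Since $\varepsilon\lambda_n\ge1$, convexity gives
$$
h_n(t+v)-h_n(t)\;\le\;\frac{h_n(t+\varepsilon\lambda_nv)-h_n(t)}{\varepsilon\lambda_n}\;\longrightarrow\;\frac{f_z(\varepsilon v)-f_z(0)}{\varepsilon}. \tag{1}
$$
The limit holds because replacing $t$ by $0$ changes the numerator by at most $2|t|$.

Letting $\varepsilon\to0$, we get $\lim_\omega\big(h_n(t')-h_n(t)\big)\le0$ for all $t,t'$. Exchanging $t$ and $t'$ gives
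$$
h_n(t')-h_n(t)\longrightarrow0\qquad\text{for all }t,t'. \tag{2}
$$

**Step 2: push $\gamma$ towards $z_n$.** For $r\ge0$, let $c^n_r(t)$ be the point a fraction $r/\rho_n$ of the way from $\gamma(t)$ to $z_n$. Its distance from $\gamma(t)$ is $r\,h_n(t)/\rho_n$, which tends to $r$. Closed balls in $M$ are compact, so
$$c_r(t)=\lim\nolimits_\omega c_r^n(t)$$
exists in $M$ itself, with no rescaling. For fixed $t$ we have $d(c_r(t),c_{r'}(t))=|r-r'|$. So $r\mapsto c_r(t)$ is a unit-speed ray starting at $\gamma(t)$.

For every $t'$, the triangle inequality and (2) give
$$
d(\gamma(t'),c^n_r(t))\;\ge\;h_n(t')-d(c_r^n(t),z_n)\;=\;h_n(t')-h_n(t)+r\,\frac{h_n(t)}{\rho_n}\;\longrightarrow\; r .
$$
Thus $\gamma(t)$ is the point of $\gamma$ nearest to $c_r(t)$. By (F2),
$$d(c_r(t),c_r(t'))\ge|t-t'|.$$
On the other hand, (F1) applied to the segments from $\gamma(t)$ and $\gamma(t')$ to $z_n$ gives
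$$d(c^n_r(t),c^n_r(t'))\le(1-r/\rho_n)\,|t-t'|.$$
Therefore $d(c_r(t),c_r(t'))=|t-t'|$. Every curve $c_r$ is a unit-speed geodesic, and $c_0=\gamma$.

**Step 3: differentiate in $r$.** Let $J(t)$ be the initial velocity of the ray $r\mapsto c_r(t)$. It is a unit vector. It is orthogonal to $\dot\gamma(t)$ because the ray realizes the distance to $\gamma$.

Since $c_r$ is a geodesic,
$$c_r(t)=\exp_{c_r(0)}\!\Big(t\,\exp_{c_r(0)}^{-1}c_r(1)\Big).$$
The curves $r\mapsto c_r(0)$ and $r\mapsto c_r(1)$ are geodesics, so the right side is smooth in $(r,t)$ by the Cartan–Hadamard theorem. Thus $J$ is the variation field of a smooth variation of $\gamma$ through geodesics, and so it is a Jacobi field.

Finally, $|J|\equiv1$, the Jacobi equation and nonpositive curvature give
$$0=\tfrac12\big(|J|^2\big)''=|J'|^2-\langle R(J,\dot\gamma)\dot\gamma,J\rangle\ \ge\ |J'|^2 .$$
Hence $J$ is parallel. ∎

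This completes the proof of Theorem 1.

## 4. Proof of Theorem 2

We find a point $z$ for which $f_z$ has derivative zero somewhere, and then use $g$ to move that parameter to $0$.

**Choosing the point.** The path $\beta(u)=\phi(u,1-u^2)$, for $-1\le u\le1$, joins two distinct points of $\gamma_\omega$ and otherwise misses $\gamma_\omega$. The continuous function $P\circ\beta$ has different values at $\pm1$, so it is not locally constant on $(-1,1)$. Hence there are points $x,x'\in M_\omega$ with
$$d(x,x')<d(x,\gamma_\omega)\qquad\text{and}\qquad P(x)\ne P(x').$$

The unit-speed segment $\sigma$ from $x$ to $x'$ misses $\gamma_\omega$, and $a=P\circ\sigma$ is Lipschitz and nonconstant. A Lipschitz function is the integral of its almost-everywhere derivative. So $a$ has a derivative $A\neq0$ at some interior parameter, which we take to be $0$. Put
$$z=\sigma(0),\qquad s_0=a(0)=P(z).$$

**The derivative $f_z'(s_0)$ vanishes.** Let $y\in M_\omega$, and let $p$ and $q$ be the points of $\gamma_\omega$ nearest to $z$ and $y$. Then $d(q,y)\le d(p,y)$, and $d(p,q)\le d(z,y)$ by (F2). So (F3) gives
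$$0\le d(z,q)^2-d(z,p)^2\le 2\,d(z,y)^2 .$$
Dividing by $d(z,q)+d(z,p)\ge2\,d(z,\gamma_\omega)>0$, we obtain
$$
0\le f_z(P(y))-f_z(s_0)\le\frac{d(z,y)^2}{d(z,\gamma_\omega)} . \tag{3}
$$
For $y=\sigma(u)$ the right side is $O(|u|^2)$. Also $a(u)=s_0+Au+o(|u|)$, and $f_z$ is $1$-Lipschitz. Therefore
$$
f_z(s_0+Au)=f_z(a(u))+o(|u|)=f_z(s_0)+o(|u|). \tag{4}
$$
Since $A\ne0$, this says that $f_z'(s_0)=0$.

**Moving $s_0$ to $0$.** As $g$ acts cocompactly on $\gamma$, it acts by a translation: $g\gamma(t)=\gamma(t+\tau)$ with $\tau\neq0$. Choose integers $m_n$ with $|m_n\tau-\lambda_ns_0|\le|\tau|$. Write $z=(z_n)$ and put $w_n=g^{-m_n}z_n$. Then
$$d(w_n,\gamma(\lambda_ns))=d(z_n,\gamma(\lambda_ns+m_n\tau)).$$
So $w=(w_n)$ is a point of $M_\omega$, and $f_w(s)=f_z(s+s_0)$. Thus $f_w'(0)=0$, and the Criterion applies. ∎

**Remark.** The map $\phi$ was used only to supply the path $\beta$. A topological embedding therefore suffices, as one can also deduce from [BF] and [Su]. Neither of our proofs uses a lower curvature bound.

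## 5. Flats in CAT(0) spaces

Let $X$ be a proper CAT(0) space, and let $\gamma:\mathbb R^k\to X$ be an isometric embedding, with $k\ge1$. Define $X_\omega$, $\gamma_\omega$, $f_z$ and $P$ as before, now with parameters in $\mathbb R^k$. We say that $\gamma$ *bounds a half-flat* if it extends to an isometric embedding of $\mathbb R^k\times[0,\infty)$.

**Theorem 3.** *The following are equivalent.*

*(i) $\gamma$ bounds a half-flat in $X$.*

*(ii) $\gamma_\omega$ bounds a half-flat in $X_\omega$.*

*(iii) For some $z\in X_\omega$, the function $f_z$ has differential $0$ at the origin.*

*If a group of isometries of $X$ preserves $\gamma(\mathbb R^k)$ and acts cocompactly on it, they are also equivalent to:*

*(iv) Some bi-Lipschitz embedding $\Phi:\mathbb R^k\times[0,\infty)\to X_\omega$ maps $\mathbb R^k\times\{0\}$ onto $\gamma_\omega(\mathbb R^k)$.*

The implications (ii)⇒(i) and (iv)⇒(i) are Theorems B and C of [FL10]. Besides Brouwer's fixed point theorem, the proof uses two more textbook results.

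* *Flat strip theorem* [BH, II.2.13]. In a CAT(0) space, the convex hull of two geodesic lines at bounded distance is a Euclidean strip bounded by them.
* *Rademacher's theorem and the area formula* [EG, Chapter 3]. A Lipschitz map $a:\mathbb R^k\to\mathbb R^k$ is differentiable almost everywhere, and its image has measure at most $\int|\det Da|$.

*Proof.* Taking the ultralimit of a half-flat gives (i)⇒(ii). Under (ii), some $z$ has $f_z(s)=\sqrt{1+|s|^2}$, which gives (iii). The implication (ii)⇒(iv) is trivial.

(iii)⇒(i). Section 3, through Step 2, applies word for word with $s,t,t',v\in\mathbb R^k$. It gives isometric embeddings $c_r:\mathbb R^k\to X$ with $c_0=\gamma$, such that each $r\mapsto c_r(t)$ is a unit-speed ray realizing the distance to $\gamma(\mathbb R^k)$.

Fix a line $\ell\subset\mathbb R^k$ and $r_0>0$. The lines $\gamma(\ell)$ and $c_{r_0}(\ell)$ bound a convex Euclidean strip. For $t\in\ell$, the segment $[\gamma(t),c_{r_0}(t)]$ is the shortest one from $c_{r_0}(t)$ to $\gamma(\ell)$, so it crosses the strip perpendicularly. Hence $(t,r)\mapsto c_r(t)$ is isometric on $\ell\times[0,r_0]$. Any two points of $\mathbb R^k\times[0,\infty)$ lie in such a set, which proves (i).

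(iv)⇒(iii). After a bi-Lipschitz change of coordinates in $\mathbb R^k$, we may assume that $\Phi(u,0)=\gamma_\omega(u)$. Let $L$ be a Lipschitz constant of $\Phi$. Put $\sigma(u)=\Phi(u,1)$ and $a=P\circ\sigma$. Then $\sigma$ misses $\gamma_\omega(\mathbb R^k)$, the map $a$ is Lipschitz, and $|a(u)-u|\le L$.

For each $b\in\mathbb R^k$, the map $u\mapsto b+u-a(u)$ sends the closed ball of radius $L$ about $b$ into itself. It has a fixed point, so $a$ is onto. By the area formula, $a$ has an invertible differential $A$ at some point $u_0$. Put $z=\sigma(u_0)$ and $s_0=a(u_0)$. The computations (3) and (4), centred at $u_0$, show that $Df_z(s_0)=0$.

By cocompactness there are isometries $g_n$ of $X$ with $g_n\gamma(t)=\gamma(b_n+O_nt)$, where $O_n$ is orthogonal and $|b_n-\lambda_ns_0|$ is bounded. Put $O=\lim_\omega O_n$ and $w=(g_n^{-1}z_n)$, where $z=(z_n)$. Then $w\in X_\omega$ and $f_w(s)=f_z(s_0+Os)$. So $Df_w(0)=0$. ∎
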